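# A short proof of Day's peak reduction theorem for right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day proved that every automorphism of a right-angled Artin group is a product of a short-range part and a long-range part, that the short-range subgroup acts faithfully on homology, and that the long-range subgroup has peak reduction. We give a short, complete proof of all three statements. The factorization follows from one conjugation formula. For peak reduction, we count each generator separately and write the count as a minimum over 0–1 labellings of a fixed word. The key estimate then becomes the triangle inequality.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $X$, and let $G=A_\Gamma$ be its right-angled Artin group. The elements of $L=X\cup X^{-1}$ are *letters*. The length of a conjugacy class is the least length of a word representing it. The length $|W|$ of a finite tuple $W$ of conjugacy classes is the sum of the lengths of its entries.

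An automorphism of $G$ has *type (1)* if it permutes $L$. It has *type (2)*, with *multiplier* $a\in L$, if it sends each $x\in X$ into $\{x,\,xa,\,a^{-1}x,\,a^{-1}xa\}$. Define two finite sets.

- The *long-range* set $\Omega_\ell$ consists of the automorphisms of type (1), and those of type (2) that fix every generator adjacent to the multiplier.
- The *short-range* set $\Omega_s$ consists of the automorphisms of type (2) that fix every generator not adjacent to the multiplier.

Put $U=\langle\Omega_\ell\rangle$ and $T=\langle\Omega_s\rangle$.

A sequence $h_0,\dots,h_m$ has a *peak* at $i$ if $h_{i-1}\le h_i\ge h_{i+1}$ and these three numbers are not all equal. So a sequence has no peak exactly when it strictly decreases, then stays constant, then strictly increases, where any phase may be empty. As in [D1, §3.3], a factorization $\omega_m\cdots\omega_1$ is *peak-reduced* for $W$ if the sequence $h_i=|\omega_i\cdots\omega_1W|$ has no peak.

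**Theorem** (Day [D1]; Theorem A of the July 2008 version).

1. $\operatorname{Aut}G=TU$.
2. The homomorphism $T\to\operatorname{Aut}H_1(G)$ is injective.
3. For every tuple $W$ of conjugacy classes, every $\varphi\in U$ has a factorization by elements of $\Omega_\ell$ that is peak-reduced for $W$.

### Previous proofs

For free groups, (3) goes back to Whitehead [Wh]. The standard proof is due to Higgins and Lyndon [HL]; see also Hoare [Ho] and Dicks [Di].

Day proves (1) with a rewriting system and three nested inductions. A related factorization in [BCV, Corollary 7.12] is also proved by rewriting. For (3), Day constructs a reduced representative of the image of a word, and compares "adjacency counters" for different multipliers by tracing subwords. He then lowers a peak in seven cases and subcases.

Charney, Stambaugh and Vogtmann [CSV] gave an independent proof of peak reduction for the image of $U$ in $\operatorname{Out}G$. It is set among marked Salvetti complexes and rests on an analysis of the four quadrants of two partitions. Abgrall [Ab] and Corrigan [Co] build on that proof. Day [D2] later proved peak reduction for all of $\operatorname{Aut}G$, using an infinite generating set. The proofs in [D1] and [CSV] are the simplest I know for general $\Gamma$.

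### What is new

The theorem is Day's, and the plan of lowering one peak at a time is that of [HL]. Three devices replace the technical parts of the earlier proofs.

- **A variable multiplier (§3).** We let the multiplier range over an abelian subgroup. Conjugation by $T$ then changes only the multiplier. This replaces the rewriting system and its termination proof.
- **One count for each generator (Lemma 3).** A long-range automorphism of type (2) changes only one count. Additivity of length changes then follows formally from a relation between automorphisms, with no tracing of subwords.
- **Free labels on link letters (Lemmas 4 and 5).** The difficulty specific to right-angled Artin groups is that different multipliers commute with different letters. We give each occurrence of such a letter a free label and minimize. Two multipliers can then be compared term by term on one word.

The peak-lowering lemma is left with two cases and needs no four-quadrant identity.

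Several ingredients are borrowed, and all are proved here. The description of Whitehead automorphisms by components is from [BCV]. The identities in Lemma 2 are among McCool's relations [Mc], as extended in [D1]. The $T$-invariant abelian subgroups appear in [FLS]. For free groups, counts of single generators appear in [Di], and submodularity of cuts is used in [RVW].

### Quoted results

Besides the normal form in free products, we use two results.

**Laurence's theorem** [La]. *The group $\operatorname{Aut}G$ is generated by inversions, graph automorphisms, transvections and partial conjugations.* Each of these lies in $\Omega_\ell\cup\Omega_s$. As in [D1], we use this only to know that $\Omega_\ell\cup\Omega_s$ generates $\operatorname{Aut}G$.

**Collins's lemma** [LS, Theorem IV.2.5]. *In an HNN extension, conjugate cyclically reduced words contain the same number of occurrences of the stable letter and its inverse.*

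## 2. Moves

Automorphisms are composed as functions. We write $[P]=1$ if $P$ is true and $[P]=0$ otherwise. The notation $A-a$ and $A+a$ means removing or adding one element. An *$a$-letter* is $a$ or $a^{-1}$.

Make $L$ a graph by calling two letters adjacent when their vertices are adjacent in $\Gamma$. Let $\operatorname{lk}a\subset L$ be the set of neighbours of $a$, and let $\operatorname{st}a=\operatorname{lk}a\cup\{a,a^{-1}\}$. For $Y\subset X$, killing the other generators retracts $G$ onto $\langle Y\rangle$, which is therefore the right-angled Artin group of the subgraph on $Y$.

A pair $(A,a)$ is *admissible* if $a\in A$, $a^{-1}\notin A$, and $A$ is a union of components of the graph $L\setminus\operatorname{lk}a$. The last condition says that $A$ misses $\operatorname{lk}a$ and that all neighbours of letters of $A$ lie in $A\cup\operatorname{lk}a$. Note that $\{a\}$ and $\{a^{-1}\}$ are components.

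Say that $A$ *splits* $x$ if it contains exactly one of $x,x^{-1}$. For an admissible pair,

$$A\text{ splits }x\ \Longrightarrow\ \operatorname{lk}x\subset\operatorname{lk}a,\tag{2.1}$$

because a neighbour of $x$ outside $\operatorname{lk}a$ would connect $x$ to $x^{-1}$. Directly from the definition,

$$b\notin A\cup\operatorname{lk}a\ \Longrightarrow\ A\cap\operatorname{lk}b=\emptyset.\tag{2.2}$$

Let $Z_a$ be the subgroup generated by the letters $z$ with $\operatorname{st}a\subset\operatorname{st}z$. These letters lie in $\operatorname{st}a$ and commute with all of $\operatorname{st}a$. So $Z_a$ is abelian, and it contains $a$. For $(A,a)$ admissible and $g\in Z_a$, put

$$\alpha_g(x)=g^{-[x^{-1}\in A-a]}\;x\;g^{[x\in A-a]}\qquad(x\in L).\tag{2.3}$$

**Lemma 1.** *Formula (2.3) defines a homomorphism $Z_a\to\operatorname{Aut}G$, $g\mapsto\alpha_g$. The long-range automorphisms of type (2) are exactly the automorphisms $\alpha_a$ given by admissible pairs $(A,a)$.*

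*Proof.* Let $x,y$ be adjacent. If one of them, say $x$, lies in $\operatorname{lk}a$, then $\alpha_g(x)=x$ commutes with $y$ and $g$, hence with $\alpha_g(y)$. Otherwise $x^{\pm1},y^{\pm1}$ lie in one component, so $\alpha_g$ conjugates $x$ and $y$ by the same element. Thus $\alpha_g$ is an endomorphism. It fixes $\operatorname{st}a$, and hence $Z_a$, pointwise. So $\alpha_g\alpha_h=\alpha_{gh}$, and $\alpha_1$ is the identity. In particular $\alpha_a$ is a long-range automorphism of type (2).

Conversely, let $\alpha$ be long-range of type (2) with multiplier $a$. It fixes $a$, since an automorphism cannot send a generator to $1$ or to a square. So it is given by (2.3), with $g=a$, for some $A\subset L\setminus\operatorname{lk}a$ containing $a$ but not $a^{-1}$. Let $x,y\notin\operatorname{lk}a$ be adjacent. Then $\langle x,y,a\rangle=\langle x,y\rangle*\langle a\rangle$. The normal forms of $\alpha(x)\alpha(y)$ and $\alpha(y)\alpha(x)$ end in the powers $a^{[y\in A]}$ and $a^{[x\in A]}$ respectively. These two products are equal, so $[x\in A]=[y\in A]$. Hence $A$ is a union of components. ∎

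We write $(A,a)$ also for the automorphism $\alpha_a$, and call it a *move*. The identity is the move $(\{a\},a)$. The inverse of $(A,a)$ is the move $(A-a+a^{-1},a^{-1})$. If $\sigma$ has type (1), then $\sigma(A,a)\sigma^{-1}$ is the move $(\sigma A,\sigma a)$.

## 3. Proof of parts (1) and (2)

A *twist* is an automorphism $c\mapsto cb$ fixing all other generators, where $c\in X$, $b\in\operatorname{lk}c$ and $\operatorname{st}c\subset\operatorname{st}b$. Twists lie in $\Omega_s$, and the inverse of a twist is a twist.

Twists generate $T$. Indeed, suppose an element of $\Omega_s$ with multiplier $b$ does not fix the generator $c$. Then $c\in\operatorname{lk}b$ and $c\mapsto cb^{\pm1}$. A neighbour of $c$ outside $\operatorname{st}b$ would be fixed, so it would commute with $c$ and $cb^{\pm1}$, and hence with $b$. This is impossible, so $\operatorname{st}c\subset\operatorname{st}b$.

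By transitivity of inclusion, every twist maps $Z_a$ into itself. So $T$ preserves each $Z_a$.

**Proof of (2).** For $t\in T$ and $x\in X$ we have $t(x)\in Z_x$. The group $Z_x$ is abelian and generated by vertices, so it injects into $H_1(G)$. If $t$ acts trivially on $H_1(G)$, it follows that $t(x)=x$. ∎

**Proof of (1).** Fix an admissible pair $(A,a)$.

*Step 1: for all $t\in T$ and $g\in Z_a$,*

$$t\,\alpha_g=\alpha_{t(g)}\,t.\tag{3.1}$$

It suffices to treat a twist $t\colon c\mapsto cb$. The two sides plainly agree on generators other than $c$. Put $h=t(g)$, and write (2.3) as $\alpha_g(c)=g^{-p}cg^q$. The two sides send $c$ to $h^{-p}cb\,h^q$ and $h^{-p}c\,h^q\alpha_h(b)$. So we need

$$\alpha_h(b)=h^{-q}b\,h^q.$$

If $b\in\operatorname{st}a$, both sides equal $b$. If not, then $c\notin\operatorname{st}a$ as well, since $\operatorname{st}c\subset\operatorname{st}b$. Then $b,b^{-1},c$ lie in one component of $L\setminus\operatorname{lk}a$, and the equation is (2.3).

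*Step 2: $\alpha_g\in TU$ for all $g\in Z_a$.*

Let $z$ be a letter with $\operatorname{st}a\subset\operatorname{st}z$. If a generator $c\in\operatorname{lk}z$ is not fixed by $\alpha_z$, then $A$ splits $c$ and $\alpha_z(c)=cz^{\pm1}$. By (2.1), $\operatorname{st}c\subset\operatorname{st}z$, so $c\mapsto\alpha_z(c)$ is a twist. Let $s_z\in T$ be the product of these twists. Then $\ell_z=s_z^{-1}\alpha_z$ fixes $\operatorname{lk}z$ and agrees with $\alpha_z$ on the other letters, so $\ell_z\in\Omega_\ell$.

All the $s_z$ and $\ell_z$ fix the abelian group $Z_a$ pointwise and send each generator $x$ into $Z_a\,x\,Z_a$. So they all commute. If $g=z_1\cdots z_k$, then

$$\alpha_g=(s_{z_1}\cdots s_{z_k})(\ell_{z_1}\cdots\ell_{z_k})\in TU.$$

*Conclusion.* The two steps give $\alpha_a t=t\,\alpha_{t^{-1}(a)}\in TU$ for every $t\in T$. Automorphisms of type (1) conjugate twists to twists, so they normalize $T$. Hence $TU$ is closed under left multiplication by elements of $\Omega_\ell=\Omega_\ell^{-1}$ and of $T$. These generate $\operatorname{Aut}G$ by Laurence's theorem, so $TU=\operatorname{Aut}G$. ∎

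## 4. Four identities

For a move $\alpha=(A,a)$, let $\bar x$ be the empty word if $x$ is an $a$-letter, and let $\bar x=x$ otherwise. Then (2.3) becomes

$$\alpha(x)=a^{-[x^{-1}\in A]}\;\bar x\;a^{[x\in A]}\qquad(x\in L).\tag{4.1}$$

Put $A^*=L\setminus(A\cup\operatorname{lk}a)$. We call the move $(A^*,a^{-1})$ the *flip* of $\alpha$.

**Lemma 2.** *Let $\alpha=(A,a)$ be a move.*

*(a) The flip of $\alpha$ is the automorphism $g\mapsto a\,\alpha(g)\,a^{-1}$.*

*(b) If $(A',a)$ is a move with $A'\subset A$, then $\alpha=\gamma\,(A',a)$ for some move $\gamma$.*

*(c) If $(A,b)$ is a move, then $(A,b)=\sigma\gamma\alpha$ for some move $\gamma$ and some $\sigma$ of type (1).*

*(d) Let $\beta=(B,b)$ be a move with $a,a^{-1}\notin B$. Suppose that $a,b$ are adjacent or that $A\cap B=\emptyset$. Then $\beta\alpha=\gamma\beta$ for some move $\gamma$ with multiplier $a$.*

*Proof.* Part (a) is immediate from (4.1). For (b), take $\gamma=((A\setminus A')+a,\,a)$.

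(c) We may assume $b\ne a$. By (2.1), $\operatorname{lk}a=\operatorname{lk}b$. So $\gamma=(A-a+a^{-1},b)$ is a move, and $a\mapsto b$, $b\mapsto a^{-1}$ defines an automorphism $\sigma$ of type (1) fixing the other generators. Apply $\alpha$, then $\gamma$, then $\sigma$:

$$
\begin{aligned}
a&\mapsto a\mapsto b^{-1}a\mapsto ab,\\
b&\mapsto ba\mapsto a\mapsto b,\\
x&\mapsto a^{-p}xa^q\mapsto a^{-p}xa^q\mapsto b^{-p}xb^q.
\end{aligned}
$$

Here $x$ is any other generator, $p=[x^{-1}\in A]$ and $q=[x\in A]$. The result is $(A,b)$.

(d) Say that $\rho\colon L\to G$ *describes* $\varphi$ if $\varphi(x)=\rho(x^{-1})^{-1}x\,\rho(x)$ for all $x\in L$. If $\rho,\rho'$ describe $\varphi,\varphi'$, then $x\mapsto\rho(x)\varphi(\rho'(x))$ describes $\varphi\varphi'$. The functions $r(x)=a^{[x\in A-a]}$ and $s(x)=b^{[x\in B-b]}$ describe $\alpha$ and $\beta$. Since $\beta$ fixes $a$, the pointwise product $sr$ describes $\beta\alpha$. Note that $b\notin A$.

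If $b^{-1}\notin A$, then $\alpha$ fixes $b$, so $rs$ describes $\alpha\beta$. Either hypothesis gives $rs=sr$, so we take $\gamma=\alpha$.

If $b^{-1}\in A$, then $a,b$ are not adjacent, so $A\cap B=\emptyset$. We have $\operatorname{lk}b\subset\operatorname{lk}a$ by (2.1), and $B\cap\operatorname{lk}a=\emptyset$ by (2.2). So $B-b$ is a union of components of $L\setminus\operatorname{lk}a$, and $\gamma=(A\cup(B-b),a)$ is a move. Since $\gamma(b)=a^{-1}b$, the product $\gamma\beta$ is described by the function equal to $a$ on $A-a$, to $a\cdot a^{-1}b=b$ on $B-b$, and to $1$ elsewhere. This function is $sr$. ∎

## 5. Counting letters

For $a\in L$, an *$a$-pinch* in a cyclic word is a subword $a^{\varepsilon}ua^{-\varepsilon}$, with $\varepsilon=\pm1$, where $u$ has no $a$-letters and represents an element of $\langle\operatorname{lk}a\rangle$.

The group $G$ is an HNN extension of the subgroup on the other generators, with stable letter $a$ centralizing $\langle\operatorname{lk}a\rangle$. By Collins's lemma, all cyclic words without $a$-pinches that represent a given conjugacy class have the same number of $a$-letters. Call this number $n_a$, and extend it additively to tuples.

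Deleting the two outer letters of a pinch does not change the class. This has two consequences. First, $n_a$ is the least number of $a$-letters in any representative. Second, a shortest representative has no pinches, so

$$|W|=\sum_{x\in X}n_x(W).$$

Fix a tuple $W$, and put $D(\varphi)=|\varphi W|-|W|$.

**Lemma 3.** *A move $\alpha$ with multiplier $a$ preserves $n_x$ for all $x\ne a^{\pm1}$. Consequently*

$$D(\alpha)=n_a(\alpha W)-n_a(W).$$

*In the situation of Lemma 2(d), $D(\beta\alpha)=D(\alpha)+D(\beta)$.*

*Proof.* Applying $\alpha$ or $\alpha^{-1}$ to a word inserts only $a$-letters, so neither can increase $n_x$. This proves the first two claims. In the situation of Lemma 2(d) we have $b\neq a^{\pm1}$, so $\alpha$ and $\gamma$ preserve $n_b$. Therefore

$$|\beta\alpha W|-|\alpha W|=n_b(\gamma\beta W)-n_b(\alpha W)=n_b(\beta W)-n_b(W)=D(\beta).\qquad∎$$

Now fix a shortest cyclic word for each entry of $W$. Give each occurrence of a letter $x$ in these words two *ends*: a left end *carrying* $x^{-1}$ and a right end *carrying* $x$. At each *gap* between cyclically consecutive occurrences, a right end meets a left end.

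A *labelling for* $(A,a)$ is a function from the set of ends to $\{0,1\}$ such that:

- **(L1)** an end carrying $x\notin\operatorname{lk}a$ has label $[x\in A]$;
- **(L2)** the two ends of each occurrence of a letter of $\operatorname{lk}a$ have equal labels.

Different occurrences of a letter of $\operatorname{lk}a$ are labelled independently. The *cost* of a labelling is the number of gaps at which the two labels differ.

**Lemma 4.** *For a move $\alpha=(A,a)$, the least cost of a labelling is $n_a(\alpha W)$.*

*Proof.* It suffices to treat one cyclic word $x_1\cdots x_m$, with indices modulo $m$. Take a labelling of least cost, and let $p_i,q_i$ be the left and right labels of $x_i$. Then $\alpha(x_i)=a^{-p_i}\bar x_ia^{q_i}$. This follows from (4.1) and (L1) if $x_i\notin\operatorname{lk}a$, and from (L2) otherwise. So the image class is represented by the cyclic word

$$\bar x_1\,a^{q_1-p_2}\;\bar x_2\,a^{q_2-p_3}\cdots\bar x_m\,a^{q_m-p_1}.$$

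Its number of $a$-letters is the cost. It remains to show that it has no $a$-pinch.

A pinch would come from two gaps enclosing a subword $v=x_i\cdots x_j$, such that the labels agree at each gap inside $v$,

$$\bar x_i\cdots\bar x_j\in\langle\operatorname{lk}a\rangle,\qquad\text{and}\qquad q_{i-1}-p_i=p_{j+1}-q_j=\pm1.$$

The last equation forces $p_i=q_j$. Hence $\alpha(v)=a^{-p_i}\bar x_i\cdots\bar x_j\,a^{p_i}$ lies in $\langle\operatorname{lk}a\rangle$. Since $\alpha^{-1}$ fixes this subgroup pointwise, $v$ lies in it too.

Then every letter of $v$ is in $\operatorname{lk}a$, since otherwise the retraction onto $\langle\operatorname{lk}a\rangle$ would shorten $v$. So all the labels on $v$ are equal, and (L2) allows us to switch them all. This lowers the cost by $2$, a contradiction. ∎

**Lemma 5.** *Let $\alpha=(A,a)$ and $\beta=(B,b)$ be moves with $a,b$ not adjacent, $a\notin B$ and $b\notin A$. (We allow $b=a^{-1}$.) Then $\alpha'=(A\setminus B,a)$ and $\beta'=(B\setminus A,b)$ are moves, and*

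$$D(\alpha')+D(\beta')\le D(\alpha)+D(\beta).$$

*Proof.* By (2.2), $A\cap\operatorname{lk}b=B\cap\operatorname{lk}a=\emptyset$. Let $x\in A\setminus B$. Its neighbours lie in $A\cup\operatorname{lk}a$. None lies in $B$, because $x\notin B\cup\operatorname{lk}b$. So $\alpha'$ is a move, and by symmetry so is $\beta'$.

Take labellings $\lambda$ for $\alpha$ and $\mu$ for $\beta$ of least cost. Put $d=\lambda-\mu$, and let $d^+=\max(d,0)$ and $d^-=\max(-d,0)$. We check that $d^+$ is a labelling for $\alpha'$.

- (L1): Consider an end carrying $x\notin\operatorname{lk}a$. If $x\notin A$, then $d^+=0$ there. If $x\in A$, then $x\notin\operatorname{lk}b$, so $d^+=1-[x\in B]$.
- (L2): At an occurrence of $x\in\operatorname{lk}a$, the two values of $\lambda$ agree. So do those of $\mu$: either $x\in\operatorname{lk}b$, or both are $0$ because $B$ misses $\operatorname{lk}a$.

By symmetry, $d^-$ is a labelling for $\beta'$. At a gap where the ends $e,f$ meet,

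$$|d^+(e)-d^+(f)|+|d^-(e)-d^-(f)|=|d(e)-d(f)|\le|\lambda(e)-\lambda(f)|+|\mu(e)-\mu(f)|.$$

Summing over the gaps and using Lemma 4 gives

$$n_a(\alpha'W)+n_b(\beta'W)\le n_a(\alpha W)+n_b(\beta W).$$

Now subtract $n_a(W)+n_b(W)$ and apply Lemma 3. ∎

## 6. Proof of part (3)

Let $N$ be the group generated by the inner automorphisms and the automorphisms of type (1). It preserves the lengths of conjugacy classes. Conjugation by a letter is the flip of an identity move, so every element of $N$ is a product of elements of $N\cap\Omega_\ell$.

Form a graph whose vertices are the cosets $N\varphi$ with $\varphi\in U$, joining $N\varphi$ to $N\alpha\varphi$ for every move $\alpha$. This graph is connected and has a loop at each vertex. The *height* of $N\varphi$ is $|\varphi W|$.

The neighbours of a vertex can be read off from any one representative $\varphi$. Indeed, each $\nu\in N$ is $\iota\sigma$ with $\iota$ inner and $\sigma$ of type (1). Then $N\alpha\nu\varphi=N(\sigma^{-1}\alpha\sigma)\varphi$, and $\sigma^{-1}\alpha\sigma$ is a move.

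**Lemma 6.** *Let $\alpha=(A,a)$ and $\beta=(B,b)$ be moves with $D(\alpha)\le0$, $D(\beta)\le0$ and $D(\alpha)+D(\beta)<0$. Then $N\alpha$ and $N\beta$ are joined by a path with at most two interior vertices, each of height less than $|W|$.*

*Proof.* Flipping a move changes neither its coset, by Lemma 2(a), nor the letters that it splits.

**Case 1: one of the sets does not split the other multiplier.** By symmetry, say that $B$ does not split $a$. If $a,b$ are adjacent, the path $N\alpha,\ N\beta\alpha,\ N\beta$ works, by Lemmas 2(d) and 3.

Otherwise, flip $\beta$ if necessary so that $a,a^{-1}\notin B$. Then flip $\alpha$ if necessary so that $b\notin A$. Lemma 5 gives moves $\alpha',\beta'$ with $D(\alpha')<0$ or $D(\beta')<0$. Accordingly, take the path

$$N\alpha,\ N\alpha',\ N\beta\alpha',\ N\beta\qquad\text{or}\qquad N\alpha,\ N\beta'\alpha,\ N\beta',\ N\beta.$$

These are paths by Lemma 2(b) and (d), the latter applied to the disjoint sets $A\setminus B,\,B$ or $A,\,B\setminus A$. By Lemma 3, $D(\beta\alpha')\le D(\alpha')$ and $D(\beta'\alpha)\le D(\beta')$. So the interior vertices of the chosen path have height less than $|W|$.

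**Case 2: $A$ splits $b$ and $B$ splits $a$.** Let $b'$ be the $b$-letter in $A$, and let $a'$ be the $a$-letter in $B$. By (2.1), $\operatorname{lk}a=\operatorname{lk}b$. So $(A,b')$ and $(B,a')$ are moves, with the same labellings as $\alpha$ and $\beta$ respectively. Lemmas 3 and 4 give

$$D((A,b'))+D((B,a'))=D(\alpha)+D(\beta)<0.$$

By symmetry, assume $D((B,a'))<0$. Either this move or its flip has the form $\gamma=(C,a^{-1})$. Then $D(\gamma)<0$, and $N\gamma$ is joined to $N\beta$ by Lemma 2(c).

Lemma 5 applies to $\alpha$ and $\gamma$. So one of the moves $(A\setminus C,a)$ and $(C\setminus A,a^{-1})$, call it $\delta$, has $D(\delta)<0$. Since $A\setminus C=A\cap C^*$ and $C\setminus A=A^*\cap C$, Lemma 2(a) and (b) show that $N\delta$ is joined to both $N\alpha$ and $N\gamma$. Take the path $N\alpha,\ N\delta,\ N\gamma,\ N\beta$. ∎

**Proof of (3).** Let $\varphi\in U$. Among all paths $v_0,\dots,v_m$ from $N$ to $N\varphi$, with repeated vertices allowed, choose one that minimizes

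$$\sum_{i=0}^m 3^{\operatorname{height}(v_i)}.$$

Suppose its heights have a peak at $v_i=N\psi$. Write $v_{i-1}=N\alpha\psi$ and $v_{i+1}=N\beta\psi$ with $\alpha,\beta$ moves. Apply Lemma 6 to the tuple $\psi W$, and multiply the resulting path on the right by $\psi$. This replaces $v_i$ by at most two lower vertices. The sum decreases, because $2\cdot3^{h-1}<3^h$. So the chosen path has no peak.

It remains to turn the path into a factorization. Let $v_k$ be a lowest vertex on it. Walk to $v_k$ from each end, starting with the representatives $1$ and $\varphi$. This gives moves $\alpha_1,\dots,\alpha_k$ and $\beta_m,\dots,\beta_{k+1}$ with

$$v_i=N\alpha_i\cdots\alpha_1\quad(i\le k),\qquad v_i=N\beta_{i+1}\cdots\beta_m\varphi\quad(i\ge k).$$

Comparing the two expressions for $v_k$, we get

$$\varphi=\beta_m^{-1}\cdots\beta_{k+1}^{-1}\;\nu\;\alpha_k\cdots\alpha_1\qquad\text{for some }\nu\in N.$$

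Write $\nu$ as a product of elements of $N\cap\Omega_\ell$. The lengths along the resulting factorization are the heights of $v_0,\dots,v_m$, with the lowest value repeated. This sequence has no peak. ∎
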